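\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\mathfrak p}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\bigskip}

\begin{document}
\title{{\sc Two-generator groups isomorphic to all their non-trivial normal subgroups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove a conjecture of Lennox, Smith and Wiegold by constructing
two-generator groups, neither simple nor cyclic, in which every non-trivial
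normal subgroup is isomorphic to the whole group. Among groups with
transitive normality, we determine in every infinite cardinality which
lattices of normal subgroups are compatible with this property.
\end{abstract}

\section{Introduction}

Call a non-trivial group a {\em $\cP$-group} if it is isomorphic to each of
its non-trivial normal subgroups. Simple groups, the infinite cyclic group
and free groups of infinite rank are examples, and P. Hall asked whether
there are others. Lennox, Smith and Wiegold \cite{LSW1} proved that an
infinite finitely generated $\cP$-group with a proper normal subgroup of
finite index is cyclic. They made the following conjecture (see
\cite[p.~203]{LSW2}):
\begin{quote}
Every infinite finitely generated $\cP$-group is simple or cyclic.
\end{quote}
Hall's question was settled by Obraztsov \cite{O}, who obtained further
$\cP$-groups by means of graded diagrams. G\"obel, Paras and Shelah
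\cite{GPS} then used homogeneous universal structures to construct a
$\cP$-group of cardinality $\kappa$, for $\kappa=\kappa^{<\kappa}$, whose
non-trivial normal subgroups form a descending chain of type $\omega$. Their
hypothesis excludes all singular cardinals, and for $\aleph_1$ it is the
continuum hypothesis. As far as we know, the conjecture on finitely generated
groups has remained open.

We show that the conjecture is false. We also remove the hypothesis on
$\kappa$, and replace the chain of type $\omega$ by any lattice that can occur
in a $\cP$-group with transitive normality. Recall that a group in which
normality is transitive is called a {\em $T$-group}. The groups of \cite{GPS}
are $T$-groups, by Lemma~\ref{transitive}. Call a lattice $L\ne\{0\}$ with
least element $0$ {\em self-similar} if the interval $[0,a]$ is isomorphic to
$L$ for every $a\neq0$. We prove the following in ZFC.
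\begin{quote}
{\bf Main Theorem.} For an infinite cardinal $\kappa$ and a lattice $L$, the
following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is isomorphic to the lattice of normal subgroups of a group $G$
of cardinality $\kappa$ which is both a $\cP$-group and a $T$-group.
\item[(b)] $L$ is self-similar and distributive, satisfies the ascending chain
condition, and $|L|\le\kappa$.
\end{enumerate}
If (b) holds, $G$ can be chosen to contain any given group of cardinality at
most $\kappa$. If $\kappa=\aleph_0$, it can in addition be chosen to be
generated by two elements.
\end{quote}
For chains, transitivity of normality need not be assumed.

\begin{corollary}\label{chains}
Let $\kappa$ be infinite and let $\alpha$ be an ordinal with
$|\omega^\alpha|\le\kappa$ (ordinal exponentiation). Every group of cardinality
at most $\kappa$ embeds in a $\cP$-group of cardinality $\kappa$ whose
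non-trivial normal subgroups form a descending chain of type $\omega^\alpha$.
For $\kappa=\aleph_0$ two generators suffice.

Conversely, suppose that the normal subgroups of a $\cP$-group form a chain,
and that the group is finitely generated or, more generally, has a maximal
normal subgroup. Then the non-trivial ones form a descending chain of type
$\omega^\alpha$ for some $\alpha$.
\end{corollary}

Thus every countable group embeds in a two-generator group $G$ whose
non-trivial normal subgroups are exactly the terms of a chain
$$G=G_0\supset G_1\supset G_2\supset\cdots,\qquad G_n\cong G.$$
In particular there are $2^{\aleph_0}$ counterexamples to the conjecture. On
the other hand, the conjecture is true for groups of type $FP$
(Proposition~\ref{FP}). We do not know whether it has a finitely presented
counterexample.

Our groups carry a function with values in $L$, which plays the part of the
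sequence of predicates in \cite{GPS}. Similar functions appear in
\cite{RTW}, where distributive algebraic lattices with at most $\aleph_1$
compact elements are represented by normal subgroups of locally finite groups.
When finite generation is not required we use HNN extensions, as in
\cite{GPS}. The two-generator groups are limits of small cancellation
quotients, in the manner of Ol'shanskii \cite{Ol} and Osin \cite{Os}. Normal
subgroups are made finitely generated as in Rips' construction \cite{R}, and
normal closures are controlled through a simple subgroup, as in Schupp's
work \cite{S}. We have to impose infinitely many translates of each relator in
infinitely many groups at once, with uniform estimates. The necessary small
cancellation theory is therefore proved directly in Section~4.

\section{Lattices and levels}

We write $\langle g\rangle^G$ for the normal closure of $g$ in $G$. We begin
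with the implication (a)$\Rightarrow$(b).

\begin{proposition}\label{necessary}
Let $G$ be a $\cP$-group and a $T$-group. Its lattice $L$ of normal subgroups
is self-similar and distributive, satisfies the ascending chain condition, and
$|L|\le|G|$.
\end{proposition}

\begin{pf}
For $1\ne N\lhd G$ the interval $[1,N]$ is the lattice of normal subgroups of
$N\cong G$, so $L$ is self-similar. Let $g\ne1$ and $M=\langle g\rangle^G$.
Transitivity gives $\langle g\rangle^M=M$. Since $M\cong G$, every normal
subgroup of $G$ is the normal closure of one element, in itself and hence in
$G$. This gives the chain condition and $|L|\le|G|$. It also shows that all
factors of the derived series of $G$ are cyclic.

If $G$ is soluble, it is isomorphic to an abelian normal subgroup. So it is
cyclic, and $L$ is distributive. Suppose that $G$ is not soluble. The cyclic
group $G''/G'''$ has abelian automorphism group, so it is centralized by $G'$.
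Then $G'/G'''$ is cyclic modulo its centre, hence abelian, and $G''=G'''$. As
$G''\cong G$, all normal subgroups of $G$ are perfect. Therefore
$M\cap N=[M,N]$ for all $M,N\lhd G$, and distributivity follows from
$[M,N_1N_2]=[M,N_1][M,N_2]$.
\end{pf}

From now until the end of Section~5, let $L$ be a lattice as in (b), and let
$\top$ be its largest element. The letter $\p$ denotes a prime filter of $L$;
thus $\top\in\p$ and $0\notin\p$. We use two standard facts from the
representation theory of bounded distributive lattices \cite{P}.
\begin{enumerate}
\item[(D1)] $a\le b$ if and only if every prime filter containing $a$ contains
$b$.
\item[(D2)] Let $U$ be a set of prime filters which is closed upwards under
inclusion. If there is a finite $\Sigma\subseteq L$ such that the truth of
$\p\in U$ depends only on $\p\cap\Sigma$, then $U=\{\p: c\in\p\}$ for a unique
$c\in L$.
\end{enumerate}
The second says that the clopen up-sets of the Priestley space are the
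elements of $L$.

For $0\neq a\in L$ fix an isomorphism $\theta_a:L\to[0,a]$. Let $\Pi$ be the
free group on symbols $t_a$ $(0\ne a\in L)$, with identity $e$. Put
$$\theta_{t_a}(b)=\theta_a(b),\qquad
\theta_{t_a^{-1}}(b)=\theta_a^{-1}(a\wedge b).$$
For a reduced word $w=s_1\cdots s_n\in\Pi$ put
$\theta_w=\theta_{s_1}\circ\cdots\circ\theta_{s_n}$ and
$\lambda(w)=\theta_w(\top)$. By distributivity, each $\theta_w$ is a lattice
endomorphism fixing $0$. Moreover
\begin{equation}\label{theta}
\theta_u\theta_w(b)=\lambda(u)\wedge\theta_{uw}(b)
\qquad(u,w\in\Pi,\ b\in L).
\end{equation}
If $u=s$ has length one, this follows from
$\theta_s\theta_{s^{-1}}(b)=\lambda(s)\wedge b$ when $w$ begins with $s^{-1}$,
and from $\theta_{sw}(b)\le\lambda(s)$ otherwise. The general case follows by
induction on the length of $u$, using $\lambda(su')\le\lambda(s)$ for reduced
$su'$.

Define
$$A(\p)=\{w\in\Pi:\lambda(w)\in\p\},$$
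and let $\cA$ be the family of all left translates $uA(\p)$, where $u\in\Pi$
and $\p$ is a prime filter. Note that $e\in A(\p)$, and that $A(\p)$ increases
with $\p$.

\begin{lemma}\label{admissible}
\begin{enumerate}
\item If $\lambda(u)\in\p$, then $u^{-1}A(\p)=A(\theta_u^{-1}(\p))$.
\item The members of $\cA$ containing $e$ are the sets $A(\p)$.
\item The members of $\cA$ containing $t_a$ are the sets $A(\p)$ with $a\in\p$.
\end{enumerate}
\end{lemma}

\begin{pf}
We have $u^{-1}A(\p)=\{w:\lambda(uw)\in\p\}$. This set contains $e$ exactly
when $\lambda(u)\in\p$. In that case the preimage $\theta_u^{-1}(\p)$ is a prime
filter, and (\ref{theta}) with $b=\top$ gives (i) and (ii).

Next, $\lambda(ut_a)\le\lambda(u)$ for all $u$. Indeed, if $u$ does not end in
$t_a^{-1}$, then $\lambda(ut_a)=\theta_u(a)$. If it does, equality holds because
$\theta_{t_a^{-1}}(\top)=\top$. So a member of $\cA$ containing $t_a$ contains
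$e$, and (iii) follows from (ii) and $\lambda(t_a)=a$.
\end{pf}

\begin{definition}
A {\em system} is a group $E$ on which $\Pi$ acts by automorphisms, together
with normal subgroups $N_A$ $(A\in\cA)$ such that
\begin{enumerate}
\item[\rm(S1)] $u\cdot N_A=N_{uA}$ for all $u\in\Pi$;
\item[\rm(S2)] $N_A\subseteq N_{A'}$ whenever $A'\subseteq A$;
\item[\rm(S3)] for each $g\in E$ there is a finite $\Sigma\subseteq L$ such that
the truth of $g\in N_{A(\p)}$ depends only on $\p\cap\Sigma$.
\end{enumerate}
\end{definition}

Given a system, put $K_A=E/N_A$ and $\supp g=\{A\in\cA:g\notin N_A\}$. By (D2),
each $g\in E$ has a {\em level} $\|g\|\in L$, characterized by
$$A(\p)\in\supp g\iff\|g\|\in\p .$$
The {\em group of the system} is
$$G=E^0\Big/\bigcap_{A\in\cA}N_A,\qquad\mbox{where }\
E^0=\bigcap_{e\notin A\in\cA}N_A$$
(an empty intersection is $E$). For $g\in E^0$,
Lemma~\ref{admissible}(ii) gives
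\begin{equation}\label{support}
\supp g=\{A(\p):\|g\|\in\p\}.
\end{equation}
So the level is defined on $G$, and only the identity has level $0$. Put
$G_a=\{g\in G:\|g\|\le a\}$. By (D1) this is the intersection of the kernels of
the maps $G\to K_{A(\p)}$ with $a\notin\p$. Hence $G_a\lhd G$.

\begin{proposition}\label{criterion}
For $a\ne0$, the action of $t_a$ induces an isomorphism $G\to G_a$ which
carries $G_b$ onto $G_{\theta_a(b)}$. Suppose in addition that
\begin{enumerate}
\item[\rm(N1)] there are elements $\xi_a\in G$ $(a\ne0)$ with $\|\xi_a\|=a$, and
$\|\xi_a\xi_b\|=a\vee b$ for $a\ne b$;
\item[\rm(N2)] $G_{\|g\|}\subseteq\langle g\rangle^G$ for all $g\in G$.
\end{enumerate}
Then $a\mapsto G_a$ is an isomorphism from $L$ onto the lattice of normal
subgroups of $G$, and $G$ is both a $\cP$-group and a $T$-group.
\end{proposition}

\begin{pf}
By (S1), $t_a$ preserves $\bigcap N_A$ and maps $E^0$ onto the intersection of
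those $N_A$ with $t_a\notin A$. By Lemma~\ref{admissible}(iii), this
intersection is $\{g\in E^0:\|g\|\le a\}$. So $t_a$ induces an isomorphism
$G\to G_a$. For $g\in E^0$ and $a\in\p$, Lemma~\ref{admissible}(i) gives
$$\|t_a\cdot g\|\in\p\iff A(\theta_a^{-1}(\p))\in\supp g
\iff\theta_a(\|g\|)\in\p .$$
For $a\notin\p$ the outer conditions are both false. Hence
$\|t_a\cdot g\|=\theta_a(\|g\|)$, which proves the first statement.

By (N1), $G_a\subseteq G_b$ if and only if $a\le b$. Let $N\lhd G$. The set
$\{a:G_a\subseteq N\}$ is closed under finite joins by (N1) and (N2). By the
chain condition it has a largest element $c$, and (N2) gives $N=G_c$. Finally,
the first statement shows that the normal subgroups of $G_a$ are the groups
$G_{\theta_a(b)}$, and these are normal in $G$.
\end{pf}

Both of our constructions start from the following free product. Let $H$ be a
group and $\langle x\rangle$ an infinite cyclic group. Take copies $H_w$ and
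$\langle x_w\rangle$ for $w\in\Pi$, and put
\begin{equation}\label{free}
F=\mathop{\ast}_{w\in\Pi}\bigl(H_w\ast\langle x_w\rangle\bigr).
\end{equation}
We call $H_w$ and $\langle x_w\rangle$ the {\em factors of index $w$}. The group
$\Pi$ acts on $F$ by left multiplication of the indices. For $A\subseteq\Pi$,
let $F_A$ be the free product of the factors with index in $A$. It is a retract
of $F$, and the kernels of the retractions $F\to F_A$ $(A\in\cA)$ make $F$ a
system.

\section{Groups of arbitrary infinite cardinality}

\begin{theorem}\label{large}
Let $H$ be a group of infinite cardinality $\kappa\ge|L|$. There is a system
whose group has cardinality $\kappa$, contains a copy of $H$, and satisfies
{\rm(N1)} and {\rm(N2)}.
\end{theorem}

\begin{pf}
We first extend an arbitrary system $E$ to a system $E^\sharp$. For each pair
$\pi=(g,h)$ of elements of $E$ with $\supp h\subseteq\supp g$, take three new
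generators $z_\pi,s_\pi,s'_\pi$. Let $E^\sharp$ be the free product of $E$ and
the free group on all these generators. The action of $\Pi$ on pairs extends
its action from $E$ to $E^\sharp$.

Fix $A\in\cA$, and call $\pi=(g,h)$ {\em alive} if $A\in\supp g$. Let $M_A$ be
the free product of $K_A$ and the free group on the $z_\pi$ with $\pi$ alive.
For such $\pi$ the elements $[g,z_\pi]$, $z_\pi$ and $hz_\pi$ have infinite
order in $M_A$. So we can form the HNN extension $K_A^\sharp$ of $M_A$ with
stable letters $s_\pi,s'_\pi$ ($\pi$ alive) and relations
\begin{equation}\label{hnn}
s_\pi^{-1}[g,z_\pi]s_\pi=z_\pi,\qquad (s'_\pi)^{-1}z_\pi s'_\pi=hz_\pi .
\end{equation}
Map $E^\sharp$ onto $K^\sharp_A$, sending the generators of the remaining pairs
to $1$, and let $N_A^\sharp$ be the kernel. Then $N_A^\sharp\cap E=N_A$. If $\pi$
is not alive, then $g=h=1$ in $K_A$. Thus (\ref{hnn}) holds in $K_A^\sharp$ for
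every pair, and (S2) follows. Condition (S1) is clear.

For (S3), call a condition on $A$ {\em finitary} if it is a Boolean combination
of finitely many conditions $g\in N_A$ with $g\in E$. It suffices to show that,
for each word $W$ in $E$ and the new generators, the condition ``$W=1$ in
$K_A^\sharp$'' is finitary. We may fix which of the pairs occurring in $W$ are
alive, and delete the generators of the others. We use induction on the number
of stable letters in $W$. If there are none, the normal form theorem for free
products gives the claim. Otherwise, by Britton's Lemma \cite[IV.2]{LS}, $W=1$
if and only if $W$ has a pinch whose removal gives a word equal to $1$. Suppose
that a subword with $m$ letters $z^{\pm1}$ equals in $M_A$ the $n$th power of
$[g,z_\pi]$, $z_\pi$ or $hz_\pi$. Then $|n|\le m$. So the possible pinches and
their results come from a finite list independent of $A$, and the availability
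of each pinch is finitary. This completes the induction.

Now start with the system $F$, apply $\sharp$ repeatedly, and let $E$ be the
union of the resulting $\omega$ systems. Supports do not change along the chain,
so $E$ is a system. It has cardinality $\kappa$, and its group $G$ contains
$H_e$. The elements $\xi_a=x_{t_a}$ satisfy (N1).

Let $g,h\in E^0$ with $\|h\|\le\|g\|$. By (\ref{support}),
$\supp h\subseteq\supp g$. So generators for $\pi=(g,h)$ were added at some
stage. Their supports lie in $\supp g$, so they belong to $E^0$. The relations
(\ref{hnn}) hold in $G$ and show that $z_\pi$, and then $h$, lies in
$\langle g\rangle^G$. This proves (N2).
\end{pf}

With Proposition~\ref{criterion}, this proves all of the Main Theorem except
its last sentence.

\section{Pictures over free products}

We work in the free product (\ref{free}). A {\em letter} is a non-trivial
element of a factor. A {\em word} $W$ is a finite sequence of letters, not
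necessarily reduced, and $|W|$ is its length. We write $W_A$ for the word
obtained by deleting the letters whose index is not in $A$.

A {\em picture} is a finite bipartite graph in the oriented sphere, with black
and white vertices, whose edges are labelled by letters. At each white vertex
the labels must lie in one factor and, read clockwise, have product $1$. The
{\em label} of a black vertex is the cyclic word read anticlockwise around it.
The graph may be disconnected and may have multiple edges; isolated vertices
are discarded. This is a version of the pictures of \cite{BP}. We need two
observations.
\begin{enumerate}
\item[(P1)] The label of a black vertex is a product of conjugates of the
inverses of the labels of the other black vertices, each used at most once.
\item[(P2)] Let two edges join a black vertex $v$ to a white vertex with factor
$J$. Choose one of the two discs they bound, and let $V$ be the part of the
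label of $v$ read inside it. Then $V\in J$ modulo the normal closure of the
labels of the black vertices inside the disc.
\end{enumerate}
For (P1), thicken the graph and remove the interiors of the black vertices. Map
what remains of the sphere to a wedge of classifying spaces of the factors:
faces go to the base point, and arcs crossing an edge go to a loop representing
its label. The map extends over the white vertices, and (P1) is the image of
the relation between the boundary curves. For (P2), erase the two edges and
everything outside the disc. If necessary, restore the condition at the white
vertex by one new edge from $v$, drawn outside the disc. Now apply (P1).

A {\em relator} is a word written in the form
$$\rho=c_1y_1c_2y_2\cdots c_ky_k,$$
where the $y_j$ are words and the {\em marked letters} $c_j$ all lie in one
factor. The index $w$ of this factor is the {\em base} of $\rho$. The translate
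$u\cdot\rho$ has base $uw$, and is {\em alive} for $A$ if $uw\in A$. For a list
$\cR$ of relators and $A\in\cA$, let $K_A(\cR)$ be the quotient of $F_A$ by the
normal closure of all words $(u\cdot\rho)_A$ with $u\in\Pi$ and $\rho\in\cR$. We
regard it as a quotient of $F$. The action of $u$ induces an isomorphism
$K_A(\cR)\to K_{uA}(\cR)$.

An {\em $(\cR,A)$-picture} is a picture over $F_A$ whose black vertices are
divided into {\em holes} and {\em cells}. Each cell is labelled by
$(u\cdot\rho)_A^{\pm1}$ for a specified alive translate, and the positions of
its marked letters are recorded. We always write $\ell$ for the total number of
edges at the holes. Two cells form a {\em dipole} if
\begin{itemize}
\item they belong to the same translate, with opposite signs;
\item for some $j$, their $j$th marked edges end at the same white vertex; and
\item on each side of these two edges, the labels between them at that vertex
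have product $1$.
\end{itemize}
A picture without dipoles is {\em reduced}.

\begin{definition}
A finite list $\cR$ is {\em good}, with constant $C\ge1$, if for every $A\in\cA$
\begin{enumerate}
\item[\rm(G1)] the alive translates suffice to define $K_A(\cR)$;
\item[\rm(G2)] every reduced $(\cR,A)$-picture has at most $C\ell$ edges;
\item[\rm(G3)] a reduced $(\cR,A)$-picture with $\ell\le2$ has no cells.
\end{enumerate}
\end{definition}

The empty list is good, with $C=1$.

\begin{lemma}\label{vankampen}
Let $\cR$ be good. A non-empty word $W$ over $F_A$ which is trivial in
$K_A(\cR)$ labels the only hole of some reduced $(\cR,A)$-picture. In
particular, the factors of $F_A$ embed in $K_A(\cR)$, and distinct factors
intersect trivially there.
\end{lemma}

\begin{pf}
By (G1), there is an equation
\begin{equation}\label{product}
W\prod_{i=1}^nv_i^{-1}R_iv_i=1
\end{equation}
in $F_A$, where the $R_i$ are labels of cells. We argue by induction on $n$, for
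all $W$ at once.

First we note that any word which labels the only hole of a picture with at
most $n$ cells also labels the only hole of a reduced picture. Indeed, suppose
that there is a dipole. Split its white vertex in two, so that the two marked
edges become a path passing between the halves. Contracting this path merges
the two cells into one black vertex with a label $UU^{-1}$. By (P1), the label
of the hole is then a product of at most $n-2$ conjugates of labels of cells,
and the induction hypothesis applies.

It remains to find a picture for $W$ with at most $n$ cells. Write the letters
of (\ref{product}) along the equator. By the normal form theorem, they can be
partitioned into non-crossing blocks, each lying in one factor and having
product $1$. Join each block to a white vertex in the southern hemisphere. In
the northern hemisphere, join the letters of $W$ to a hole and those of each
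$R_i$ to a cell. Join the letters of $v_i^{-1}$ to their partners in $v_i$ by
nested arcs. These arcs give edges between white vertices, with mutually
inverse labels at their two ends. Contract such edges until all that remain
are loops. The products at the white vertices are still $1$.

Each loop bounds a disc not containing the hole. Choose a minimal such disc,
and let $\gamma$ be the product of the labels inside it at the vertex of the
loop. Suppose that $\gamma\ne1$. The contents of the disc, with one more edge
labelled $\gamma^{-1}$ leading to a new hole, form a picture with at most $n$
cells. As noted above, there is then a reduced picture with $\ell=1$. By (G3)
it consists of a single edge, which is impossible. So $\gamma=1$, and we may
erase the loop and the contents of the disc. Repeating this gives the required
picture.

The last assertion follows from (G3) and (P1).
\end{pf}

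Let $B=B^{-1}$ be a finite subset of a group $J$, with $1\in B$. Call a sequence
$c_1,\dots,c_k$ in $J\setminus B$ {\em $B$-generic} if an equation
$$c_i^{\varepsilon}\,b\,c_j^{\delta}\,b'=1\qquad
(b,b'\in B,\ \ \varepsilon,\delta=\pm1)$$
holds only when $i=j$, $\varepsilon=-\delta$ and $b=b'=1$.

The next theorem is the main step. In it, the set $B$ does not depend on $k$
or on $A$.

\begin{theorem}\label{step}
Let $\cR$ be good with constant $C$, and let $J$ be a factor of index $w$. Let
$Y$ be a finite non-empty set of words such that
\begin{equation}\label{outside}
y\notin J\ \mbox{ in }K_A(\cR)\qquad\mbox{whenever $y\in Y$ and $w\in A\in\cA$.}
\end{equation}
Let $\Omega$ be the finite set of letters of $J$ which occur in translates of
the words in $\cR\cup Y$ or of their inverses. Put $r=1+\max_{y\in Y}|y|$, and
let $B$ be the set of products of at most $24Cr$ elements of $\Omega$.

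Let $\rho=c_1y_1\cdots c_ky_k$, where $k\ge100$, the $y_j$ lie in $Y$, and
$c_1,\dots,c_k$ is $B$-generic in $J$. Suppose that
\begin{equation}\label{dead}
\rho=1\ \mbox{ in }K_A(\cR)\qquad\mbox{whenever $w\notin A\in\cA$.}
\end{equation}
Then $\cR'=\cR\cup\{\rho\}$ is good. Moreover, for every $A\in\cA$, a word of
length less than $k/48$ which is trivial in $K_A(\cR')$ is trivial in
$K_A(\cR)$.
\end{theorem}

\begin{pf}
Since $\cA$ is invariant under $\Pi$, the hypotheses (\ref{outside}) and
(\ref{dead}) pass to all translates. In particular, (G1) holds for $\cR'$.

Consider a reduced $(\cR',A)$-picture. Call the cells belonging to translates
of $\rho$ {\em new}, and let $n$ be their number. If we regard the new cells as
holes, we obtain a reduced $(\cR,A)$-picture. Hence the total number of edges
is at most
\begin{equation}\label{edges}
C(\ell+nkr).
\end{equation}
We claim that
\begin{equation}\label{claim}
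nk\le48\ell .
\end{equation}
We may assume $n\ge1$. Let $\Delta$ be the plane graph formed by the $nk$ marked
edges of the new cells and their end points.

We first count the white vertices of $\Delta$. Call one of them {\em thin} if
its degree in $\Delta$ is $1$ or $2$. Suppose that a thin vertex is not adjacent
to a hole and has degree at most $24Cr$ in the whole picture. Its factor is
$u\cdot J$ for a unique $u$, and the new cells joined to it in $\Delta$ belong to
the translate $u\cdot\rho$. All its edges outside $\Delta$ have labels in
$u\cdot\Omega$. The relation at this vertex therefore translates to
$c_i^{\varepsilon}b=1$ or to $c_i^{\varepsilon}bc_j^{\delta}b'=1$, with
$b,b'\in B$. By genericity, the first is impossible and the second gives a
dipole. Thus every thin vertex is adjacent to a hole or has degree greater than
$24Cr$. By (\ref{edges}), the number of thin vertices is at most
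$$\ell+\frac{C(\ell+nkr)}{24Cr}\le2\ell+\frac{nk}{24}.$$
There are at most $nk/3$ other white vertices in $\Delta$.

Next we count the faces of $\Delta$. A face of boundary length $2$ is a disc
bounded by two consecutive marked edges of one new cell, and it contains no new
cell. If it contained no hole either, (P2) would give
$u\cdot y_j\in u\cdot J$ in $K_A(\cR)$ for an alive translate $u\cdot\rho$ and
some $j$. This contradicts (\ref{outside}). So there are at most $\ell$ such
faces. All other faces have boundary length at least $4$, since $\Delta$ is
bipartite. The boundary lengths add up to $2nk$, so there are at most
$(nk+\ell)/2$ faces.

By Euler's formula, the number of edges of $\Delta$ is less than the number of
vertices plus the number of faces. Thus
$$nk\le n+\Bigl(2\ell+\frac{nk}{24}+\frac{nk}{3}\Bigr)+\frac{nk+\ell}{2}
\le n+\frac78\,nk+3\ell .$$
Since $n\le nk/16$, this gives (\ref{claim}).

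By (\ref{edges}) and (\ref{claim}), $\cR'$ satisfies (G2) with constant
$C(1+48r)$. If $\ell<k/48$, then $n=0$. As $k\ge100$, this proves (G3). By
Lemma~\ref{vankampen} and (P1), it also proves the last statement.
\end{pf}

The following two lemmas provide words and letters to which
Theorem~\ref{step} applies.

\begin{lemma}\label{power}
Let $\cR$ be good, let $g$ be a word and let $w\in\Pi$. There is a letter
$d\in\langle x_w\rangle$ such that the following hold in $K_A(\cR)$ whenever
$w\in A\in\cA$:
$$d\notin H_w,\qquad dg\notin H_w,\qquad d^{-1}gd\notin H_w\ \mbox{ unless }g=1.$$
\end{lemma}

\begin{pf}
Let $M\ge1$ bound the absolute values of the exponents of all letters $x_u^i$
in $g$ and in $\cR$. Put $d=x_w^q$ with $q>MC(|g|+3)$. By
Lemma~\ref{vankampen}, $d\notin H_w$.

Suppose that $dgh=1$ or $d^{-1}gdh=1$ in $K_A(\cR)$, where $h\in H_w$. Take a
reduced picture whose only hole is labelled by this word, with $g$ replaced by
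$g_A$ and with $h$ omitted if it is trivial. It has at most $C(|g|+3)$ edges. At
the white end of the edge labelled $d$, the exponents add up to zero. By the
choice of $q$, this is impossible in the first case. In the second case it
forces the edges labelled $d$ and $d^{-1}$ to end at the same white vertex.
Then (P2) gives $h\in\langle x_w\rangle$ in $K_A(\cR)$. Hence $h=1$ by
Lemma~\ref{vankampen}, and so $g=1$.
\end{pf}

\begin{lemma}\label{generic}
Let $H$ be an infinite simple group, and let $B=B^{-1}$ be a finite subset
containing $1$. For each $k\ge1$ there is a $B$-generic sequence
$c_1,\dots,c_k$ in $H$ with $c_1\cdots c_k\ne1$.
\end{lemma}

\begin{pf}
Call a subset of $H$ {\em small} if it is covered by finitely many cosets of
subgroups of infinite index. By B. H. Neumann's lemma \cite{N}, $H$ is not
small. Finite sets are small. Centralizers of non-trivial elements have
infinite index, so for $b\ne1$ the solutions $c$ of $c^{-1}bc=b'$, and those of
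$cbc^{-1}=b'$, form a small set.

We choose the $c_j$ one at a time. The conditions on the next element $c$ are
that it avoids a certain small set $S$, which we may take to contain $1$, and
that $cBc\cap B=\emptyset$. Suppose that no $c\notin S$ has the latter property.
Choose $g_1,g_2,\dots$ inductively so that $g_i^{-1}g_l\notin S$ for $i<l$, and
so that for $i<j<l$ the elements $c=g_i^{-1}g_j$ and $f=g_j^{-1}g_l$ satisfy
\begin{equation}\label{avoid}
f^{-1}cf\notin BBc .
\end{equation}
This is possible because each $g_l$ has only to avoid a small set. Colour each
pair $i<l$ by some $(b,b')\in B\times B$ with
$(g_i^{-1}g_l)\,b\,(g_i^{-1}g_l)=b'$. By Ramsey's theorem there is a
monochromatic triple $i<j<l$. For it,
$$cbc=fbf=(cf)b(cf)=b'.$$
Thus $fbcf=bc$ and $fb=b'f^{-1}$. It follows that $f^{-1}cf=(b')^{-1}bc$,
contrary to (\ref{avoid}).
\end{pf}

\section{Normal subgroups of the two-generator group}

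Now let $L$ be countable. By a theorem of Goryushkin \cite{Go} and Schupp
\cite{S}, every countable group embeds in a two-generator simple group. So we
may take $H=\langle h_1,h_2\rangle$ to be an infinite simple group containing
the given countable group. We identify $H$ with $H_e$ and $x$ with $x_e$.

For a list $\cR$, the kernels of the maps $F\to K_A(\cR)$ clearly satisfy (S1)
and (S2).

\begin{lemma}\label{system}
If $\cR$ is good, these kernels make $F$ a system.
\end{lemma}

\begin{pf}
Let $g$ be a word. If $g=1$ in $K_A(\cR)$ and $g_A$ is non-empty, then $g_A$
labels the only hole of a picture with at most $C|g|$ edges. Passing to a
component, we may assume that the picture is connected. Black vertices with a
common neighbour have letters of the same index, and each index occurs in only
finitely many translates of members of $\cR$. So all cells belong to a finite
set $\mathcal T$ of translates which depends only on $g$ and $\cR$.

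Hence $g=1$ in $K_A(\cR)$ if and only if $g_A$ lies in the normal closure in
$F_A$ of the words $\tau_A$ with $\tau\in\mathcal T$. Let $I$ be the finite set
of indices occurring in $g$ and $\mathcal T$. Since $F_{A\cap I}$ is a retract
of $F_A$, this condition depends only on $A\cap I$. So (S3) holds with
$\Sigma=\lambda(I)$.
\end{pf}

\begin{theorem}\label{two}
There is a system whose group $G$ is generated by two elements, contains a copy
of $H$, and satisfies {\rm(N1)} and {\rm(N2)}.
\end{theorem}

\begin{pf}
We construct an increasing sequence of good lists. The first consists of
$$\rho_0=x^{n_1}h_1\,x^{n_2}h_1\cdots x^{n_{99}}h_1\,x^{n_{100}}h_2 ,$$
where $n_j=j$ for $j<100$ and $n_{100}=-4949$, so that $\sum n_j=1$. It is good
by Theorem~\ref{step}, applied to the empty list with $J=\langle x\rangle$,
$Y=\{h_1,h_2\}$ and $B=\{1\}$. Modulo $\rho_0$,
\begin{equation}\label{first}
h_2\in\langle x,h_1\rangle,\qquad
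x\mbox{ lies in the normal closure of $H$ in }\langle H,x\rangle .
\end{equation}

Enumerate all words as $g_1,g_2,\dots$, allowing repetitions, so that
$|g_m|\le m$. At step $m$ we add at most two relators, each with $k=100m$ marked
letters. By the last statement of Theorem~\ref{step}, the support of a word of
length at most $m$ does not change during step $m$ or later.

Put $g=g_m$. If some $A\in\supp g$ does not contain $e$, do nothing. Otherwise,
choose $d\in\langle x_e\rangle$ by Lemma~\ref{power}, and add
\begin{equation}\label{generate}
c_1d\,c_2d\cdots c_{k-1}d\,c_k\,dg .
\end{equation}
Here $J=H_e$ and $Y=\{d,dg\}$, and the $c_j$ are given by Lemma~\ref{generic}
for the set $B$ of Theorem~\ref{step}. Condition (\ref{outside}) holds by the
choice of $d$. If $e\notin A$, then $d$, $g$ and the $c_j$ are all trivial in
$K_A$, so (\ref{dead}) holds too. The enlarged list is therefore good.

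If moreover $a=\|g\|\ne0$, put $w=t_a$. By (\ref{support}) and
Lemma~\ref{admissible}(iii),
$$\supp g=\{A\in\cA:w\in A\}.$$
Apply Lemma~\ref{power} to the enlarged list to obtain
$d'\in\langle x_w\rangle$. Put $y=(d')^{-1}gd'$, and add
\begin{equation}\label{normal}
c'_1y\,c'_2y\cdots c'_ky .
\end{equation}
Here $J=H_w$ and $Y=\{y\}$, and the $c'_j$ are again given by
Lemma~\ref{generic}, so that $c'_1\cdots c'_k\ne1$. If $w\in A$, then $g\ne1$ in
$K_A$, which gives (\ref{outside}). If $w\notin A$, then $g$, $d'$ and the
$c'_j$ are trivial in $K_A$, which gives (\ref{dead}). So the list remains good,
and step $m$ is complete.

Let $\cR$ be the union of the lists, and let $N_A$ be the kernel of
$F\to K_A(\cR)$. The support of each word is settled at a finite step. By
Lemma~\ref{system}, we therefore obtain a system with $E=F$. Let $G$ be its
group. All translates of all the relators lie in $\bigcap N_A$.

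The groups $H_e$ and $\langle x_e\rangle$ lie in $E^0$. By (\ref{generate}),
their images generate $G$. By (\ref{first}), $G$ is generated by the images of
$x$ and $h_1$. The last assertion of Lemma~\ref{vankampen} holds at every step,
and so it holds for $K_A(\cR)$. Hence $H$ embeds in $G$, and the elements
$\xi_a=x_{t_a}$ satisfy (N1).

Finally, let $g\in G$ have level $a\ne0$, and put $w=t_a$. By the first
statement of Proposition~\ref{criterion}, $G_a$ is generated by the images of
$H_w$ and $x_w$. The relator (\ref{normal}) added for a word representing $g$
shows that $\langle g\rangle^G$ contains the non-trivial element
$c'_1\cdots c'_k$ of $H_w$. Since $H_w$ is simple, $\langle g\rangle^G$ contains
$H_w$. By the translate of (\ref{first}), it also contains $x_w$. Thus
$G_a\subseteq\langle g\rangle^G$, which is (N2).
\end{pf}

The Main Theorem now follows from Propositions~\ref{necessary}
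and~\ref{criterion} and Theorems~\ref{large} and~\ref{two}.

\section{Chains and finiteness conditions}

\begin{lemma}\label{transitive}
A $\cP$-group $G$ with a largest proper normal subgroup is a $T$-group.
\end{lemma}

\begin{pf}
Let $1\ne M\lhd N\lhd G$, and let $N_1$ be the normal closure of $M$ in $G$. Then
$M\lhd N_1\cong G$. The largest proper normal subgroup of $N_1$ is characteristic
in $N_1$, hence normal in $G$. So it cannot contain $M$, and $M=N_1$.
\end{pf}

\noindent{\bf Proof of Corollary~\ref{chains}.}
A chain with the ascending chain condition, a least element and at least two
elements is the reverse of an ordinal $\beta+1$ with $\beta\ge1$. It is
self-similar if and only if $\gamma+\beta=\beta$ for all $\gamma<\beta$, that
is, if and only if $\beta=\omega^\alpha$ for some $\alpha$. The first part now
follows from the Main Theorem, and the second from Lemma~\ref{transitive} and
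Proposition~\ref{necessary}.\hfill$\square$

\bigskip
Chains are not the only possibility. For instance, the Main Theorem gives a
non-abelian two-generator $\cP$-group with the same lattice of normal subgroups
as $\Z$.

We end by showing that finite generation cannot be strengthened to the
existence of a finite classifying space. The argument is a standard one for
normal subgroups of type $FP_\infty$; compare \cite{Bi}.

\begin{proposition}\label{FP}
If a $\cP$-group $G$ of type $FP_\infty$ is neither simple nor cyclic, then
$H^q(G;\Z G)=0$ for all $q$. In particular, a $\cP$-group of type $FP$ is simple
or cyclic.
\end{proposition}

\begin{pf}
Let $N$ be a proper non-trivial normal subgroup. Since $N\cong G$, the group $G$
is infinite. By the theorem of \cite{LSW1} quoted in the introduction, $Q=G/N$
is infinite. As $N$ has type $FP_\infty$, the group $H^q(N;\Z G)$ is a direct
sum of copies of $H^q(N;\Z N)\cong H^q(G;\Z G)$, and $Q$ permutes the summands
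regularly. Suppose that $q$ is least with $H^q(G;\Z G)\ne0$. The
Lyndon--Hochschild--Serre spectral sequence gives
$$H^q(G;\Z G)\cong H^q(N;\Z G)^Q=0,$$
a contradiction. For a group of type $FP$, however, $H^q(G;\Z G)\ne0$ when $q$
is the cohomological dimension \cite[VIII.6.7]{Br}.
\end{pf}

Two questions are left open. One is whether a finitely presented $\cP$-group
must be simple or cyclic. The other is which lattices occur for $\cP$-groups
that are not $T$-groups.

\end{document}
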